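\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy Expansion for Random Walks on Free Products]{Almost Sure Convergence and Asymptotic Expansion of the Entropy of Random Walks on Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

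\begin{abstract}
Consider a transient random walk on a free product of finitely many countable sets, built from arbitrary loop-free Markov chains on the factors, and let $\pi_n$ be the law of its position $X_n$. We prove that $-\frac1n\log\pi_n(X_n)$ converges almost surely to a constant $h\in(0,\infty]$, which answers a question of Gilch, and we determine exactly when $h$ is finite. We then expand the entropy of $X_n$ to all orders: unless the position determines the time, it is $hn+\frac12\log n+c_0+c_1/n+\dots$ with an explicit constant $c_0$. This holds, for instance, for factors of bounded degree and for countable groups with step distributions of finite entropy. We also obtain a central limit theorem and a law of the iterated logarithm for $-\log\pi_n(X_n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_r$ be finite or countable rooted sets, each carrying a Markov chain. Their free product $V$ consists of the finite words in the non-root elements whose neighbouring letters belong to different factors. Choosing a factor at random in each step and moving according to its chain gives a random walk $(X_n)_{n\in\N_0}$ on $V$, which we start at the empty word $o$. Write $\pi_n$ for the law of $X_n$ and $H(X_n)=\E[-\log\pi_n(X_n)]$ for its entropy. The limit $h$ of $H(X_n)/n$ is the \textit{asymptotic entropy}. This paper deals with two questions: can $h$ be read off from almost every trajectory, and how does $H(X_n)-hn$ behave?

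We first recall what is known. For random walks on groups with $H(X_1)<\infty$, the sequence $-\frac1n\log\pi_n(X_n)$ converges almost surely by subadditivity; see Derriennic \cite{derriennic} and Kaimanovich and Vershik \cite{kv}. Its limit is the speed in the Green metric, by Benjamini and Peres \cite{bp} and Blach\`ere, Ha\"issinsky and Mathieu \cite{bhm}. General free products lack subadditivity. Gilch \cite[Theorem 3.7]{gilch11} proved that $h$ nevertheless exists and equals the Green speed, provided that the factors are uniformly irreducible and that the Green function has radius of convergence $R>1$. He identified $h$ as the limit in probability and as the almost sure lower limit of $-\frac1n\log\pi_n(X_n)$, and he left almost sure convergence open.

More recently, Gilch \cite{gilch25} proved a central limit theorem for $-\log L(o,X_n|1)$, where $L$ is the last visit generating function. It assumes $r=2$, $R>1$ and a positive lower bound on the non-zero transition probabilities. Gilch and Oppelmayer \cite{go} obtained a law of large numbers for a large class of path functionals, again for $R>1$. The entropy statements proved in these two papers concern $L(o,X_n|1)$ rather than $\pi_n(X_n)$. For the Green metric on hyperbolic groups, a central limit theorem is due to Bj\"orklund \cite{bjorklund}.

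Our first main result (Theorem \ref{thm:smb}) removes both hypotheses of \cite{gilch11} and settles the question left open there. For \textit{every} transient walk of the above kind,
$$
-\tfrac1n\log\pi_n(X_n)\to h\in(0,\infty]\ \text{ almost surely}\quad\text{and}\quad \tfrac1nH(X_n)\to h .
$$
We also give a necessary and sufficient condition for $h<\infty$. Theorem \ref{thm:clt} adds a central limit theorem, the asymptotic variance and a law of the iterated logarithm for $-\log\pi_n(X_n)$ itself.

The second main result (Theorem \ref{thm:expansion}) replaces the estimate $H(X_n)=hn+o(n)$ of \cite{gilch11} by
\begin{equation}\label{eq:main}
H(X_n)=hn+\frac12\log n+c_0+\frac{c_1}{n}+\dots+\frac{c_K}{n^K}+o(n^{-K}),
\end{equation}
with a formula for $c_0$. The only exception occurs when $X_n$ determines $n$; then the logarithm and the negative powers are absent. The expansion holds for every $K$ under the hypotheses of \cite{gilch11}, and also for free products of countable groups with $H(X_1)<\infty$ (Corollary \ref{cor:bounded}). In general we prove it under a summability condition, which is also necessary when $K=0$. To our knowledge, \eqref{eq:main} is new even for free products of finite groups, apart from radial examples, which reduce to one-dimensional computations like the one for the binomial law in Jacquet and Szpankowski \cite{js}.

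Both results come from a study of the ratio $\pi_n(x)/G(o,x|1)$, where $G$ is the Green function. As a function of $n$, this ratio is the law of a sum of independent random variables attached to the letters of $x$. Lalley \cite{lalley91,lalley93} exploited such factorizations to get saddle point approximations on trees and free groups. Here we combine the factorization with the classical Edgeworth method (see Petrov \cite[Chapter VII]{petrov}), and with the fact that moments of additive functions of $X_n$ are polynomials in $n$ up to exponentially small errors. Our decomposition of the trajectory is a variant of the exit time technique of Nagnibeda and Woess \cite{nw} and Gilch \cite{gilch07,gilch11,gilch25}. Bounding a likelihood ratio and applying the Borel--Cantelli lemma is an idea from Algoet and Cover \cite{ac}; compare also Forghani and Tiozzo \cite{ft}.

Section \ref{sec:prelim} introduces the walk and shows that transience already implies $R>1$. Section \ref{sec:paths} contains the limit theorems for $-\log\pi_n(X_n)$, and Section \ref{sec:expansion} the proof of \eqref{eq:main}. In Section \ref{sec:groups} we specialize to bounded degrees and to groups. Two examples follow in Section \ref{sec:examples}.

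\section{Free Products and their Random Walks}\label{sec:prelim}

\subsection{The Random Walk}
Let $\calI=\{1,\dots,r\}$ with $r\ge2$. For $i\in\calI$, let $P_i=(p_i(x,y))$ be a stochastic matrix on a finite or countable set $V_i$ with root $o_i$, the sets being disjoint. We keep two conventions of \cite{gilch11}: each element of $V_i$ can be reached from $o_i$, and $p_i(x,x)=0$ for all $x$. We assume neither irreducibility nor local finiteness.

Put $V_i^\times=V_i\setminus\{o_i\}$. The elements of $V_*^\times=\bigcup_iV_i^\times$ are called \textit{letters}, and those of $V_i^\times$ have \textit{type} $i$. The free product $V$ is the set of words $x=x_1\dots x_k$, $k\ge0$, in which adjacent letters have different types. We write $\|x\|=k$, and $\tau(x)$ for the type of $x_k$, with $\tau(o)=0$. Each $o_i$ is identified with the empty word $o$. Fix $\alpha_1,\dots,\alpha_r>0$ with sum $1$. The walk $(X_n)$ starts at $o$ and has transition probabilities
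$$
p(xg,xg')=\alpha_i\,p_i(g,g')\qquad(\tau(x)\ne i,\ g,g'\in V_i).
$$
Throughout the paper we exclude the case
\begin{equation}\label{eq:star}
r=2\quad\text{and}\quad p_1^{(2)}(o_1,o_1)=p_2^{(2)}(o_2,o_2)=1 .
\end{equation}
In that case, replacing each letter by its type gives a symmetric nearest neighbour walk on $(\Z/2)*(\Z/2)$, so $(X_n)$ is recurrent. By Lemma \ref{lem:radius} below, excluding \eqref{eq:star} is the same as assuming transience.

The symbols $c,C$ denote positive constants which may depend on the walk and may change from line to line.

\subsection{Identities for Generating Functions}
Let $G(x,y|z)=\sum_np^{(n)}(x,y)z^n$, and let $F(x,y|z)$ be the generating function of the hitting time of $y$ from $x$. The same functions for $P_i$ carry the index $i$. Abbreviate $G(z)=G(o,o|z)$ and $G_i(z)=G_i(o_i,o_i|z)$. We further set
\begin{align*}
L(x|z)&=\sum_{t\ge0}L^{(t)}(x)z^t,\quad\text{where } L^{(t)}(x)=\Prob[X_t=x,\ X_1,\dots,X_t\ne o],\\
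u_i(z)&=\sum_{t\ge1}\Prob[X_1\in V_i^\times,\text{ the first return to $o$ is at time }t]\,z^t,\\
\xi_i(z)&=\frac{\alpha_iz}{1-\sum_{j\ne i}u_j(z)},\qquad
\varphi_i(z)=\sum_{g\in V_i^\times}p_i(o_i,g)F_i(g,o_i|z).
\end{align*}
Then $1/G(z)=1-\sum_iu_i(z)$ and $1/G_i(z)=1-z\varphi_i(z)$. For $g\in V_i^\times$ and $x=x_1\dots x_k\in V$ one has
\begin{gather}
F(g,o|z)=F_i\bigl(g,o_i|\xi_i(z)\bigr),\qquad u_i(z)=\alpha_iz\,\varphi_i\bigl(\xi_i(z)\bigr),\label{eq:F}\\
L(g|z)=\frac{G_i(o_i,g|\xi_i(z))}{G_i(\xi_i(z))},\qquad
G(o,x|z)=G(z)L(x|z)=G(z)\prod_{j=1}^kL(x_j|z);\label{eq:L}
\end{gather}
see \cite[Proposition 9.18]{woess} and \cite[Section 2.2]{gilch11}. These identities of formal power series need no further hypothesis. They follow by grouping each step inside $V_i$ with the adjacent excursions into the other factors, and by cutting a path at its last visits to the prefixes of $x$.

We shall also use the following formula; compare \cite[Section 4]{gilch11}. If $w:V_*^\times\to\mathbb{C}$ satisfies $\sum_g|w(g)|<1/2$, and $w_i=\sum_{g\in V_i^\times}w(g)$, then
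\begin{equation}\label{eq:words}
\sum_{x\in V}\prod_{j=1}^{\|x\|}w(x_j)=\Bigl(1-\sum_{i\in\calI}\frac{w_i}{1+w_i}\Bigr)^{-1}.
\end{equation}
Indeed, let $\Sigma$ be the left side and $\Sigma_i$ the contribution of the words with $\tau(x)=i$. Then $\Sigma_i=w_i(\Sigma-\Sigma_i)$ and $\Sigma=1+\sum_i\Sigma_i$.

\begin{Lemma}\label{lem:radius}
There is $z_0>1$ such that $G(z_0)<\infty$ and $\xi_i(z_0)<1$ for all $i\in\calI$.
\end{Lemma}
\begin{proof}
Put $a_i=p_i^{(2)}(o_i,o_i)$ and $b_i=1/(3-a_i)$. We have $(2-a_i)b_i\ge1/2$, with equality only if $a_i=1$. As \eqref{eq:star} is excluded, $s:=\sum_i(2-a_i)b_i>1$.

The series $\varphi_j$ has non-negative coefficients with sum at most $1$, no constant term, and linear coefficient $a_j$. Hence $\varphi_j(y)\le a_jy+(1-a_j)y^2$ on $[0,1]$. For $y_i=1-tb_i/\alpha_i$ and $t\downarrow0$ we obtain
$$
\frac{\alpha_i}{y_i}+\sum_{j\ne i}\alpha_j\varphi_j(y_j)\le1+t\Bigl(b_i-\sum_{j\ne i}(2-a_j)b_j\Bigr)+O(t^2)=1-t(s-1)+O(t^2).
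$$
So we can fix $y\in(0,1)^r$, and then $z_0>1$, such that $z_0\sum_j\alpha_jy_j<1$ and
$$
\Psi_i(z_0,y)\le y_i\ \text{ for all }i,\quad\text{where }\ \Psi_i(z,y)=z\Bigl(\alpha_i+y_i\sum_{j\ne i}\alpha_j\varphi_j(y_j)\Bigr).
$$
By \eqref{eq:F}, the vector $\xi(z)=(\xi_i(z))_i$ solves $\xi(z)=\Psi(z,\xi(z))$. The $k$-th iterate of $\Psi(z,\cdot)$, started at $0$, has non-negative coefficients and agrees with $\xi(z)$ up to order $z^k$. By induction, its value at $z_0$ is at most $y$. Thus $\xi_i(z_0)\le y_i<1$, and $\sum_ju_j(z_0)\le z_0\sum_j\alpha_jy_j<1$.
\end{proof}

Define $\Lambda_i(z)=\sum_{g\in V_i^\times}L(g|z)$ and $\rho_i(z)=1-(1-\xi_i(z))G_i(\xi_i(z))$. Summing \eqref{eq:L} over $g$ gives $1+\Lambda_i(z)=1/(1-\rho_i(z))$. By the lemma, the series $G$, $1/G$, $\Lambda_i$ and $\rho_i$ converge absolutely for $|z|\le z_0$. We write $\xi_i$, $\rho_i$ and $L(x)$ for the values at $z=1$. Note that $0<\rho_i<1$, and put $\rho_0=0$. Since $\sum_xG(o,x|z)=1/(1-z)$, formula \eqref{eq:words} with $w=L(\cdot|z)$ yields
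\begin{equation}\label{eq:rho}
1-\sum_{i\in\calI}\rho_i(z)=(1-z)G(z),
\end{equation}
first for small $z$ and then for $|z|<z_0$. In particular, $\sum_i\rho_i=1$ and $\sum_i\rho_i'(1)=G(1)$.

For a letter $g$, let $D(g)\ge1$ be a random variable with probability generating function $L(g|z)/L(g)$. We set
\begin{equation}\label{eq:omega}
\omega(g)=\frac{(1-\rho_{\tau(g)})^2L(g)}{G(1)},\qquad
\ell_0=\sum_g\omega(g),\qquad v=\sum_g\omega(g)\Var D(g).
\end{equation}
From $\Lambda_i(z_0)<\infty$ and $\rho_i'(1)=(1-\rho_i)^2\Lambda_i'(1)$ we get
\begin{equation}\label{eq:D}
\sum_g\omega(g)\,\E z_0^{D(g)}<\infty,\qquad\sum_g\omega(g)\,\E D(g)=1 .
\end{equation}

\section{The Entropy along Sample Paths}\label{sec:paths}

\subsection{Limit Theorems for Additive Functions}
We extend each $f:V_*^\times\to\R$ to $V$ by $f(x_1\dots x_k)=\sum_jf(x_j)$. Let $\calL^p$ be the $L^p$-space of the finite measure $\omega$ on $V_*^\times$, with norm $\|\cdot\|_p$, and put $\bar f=\sum_g\omega(g)f(g)$. In this subsection we study $f(X_n)$. Laws of large numbers and central limit theorems for such functions appear in \cite{gilch11,gilch25,go} under additional hypotheses. We give proofs which require only integrability.

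Call $n$ a \textit{cut time} if $X_n$ is a proper prefix of $X_m$ for every $m>n$.

\begin{Lemma}\label{lem:cut}
Almost surely, for each $k\ge0$ there is exactly one cut time $\bS_k$ at which the walk has $k$ letters. Write $\bW_k=X_{\bS_k}=\bY_1\dots\bY_k$, $\tau_k=\tau(\bW_k)$ and $\bD_k=\bS_k-\bS_{k-1}$. For $\|x\|=k$,
\begin{equation}\label{eq:cut}
\Prob[\bW_k=x,\ \bS_k=n]=\pi_n(x)\,\frac{1-\rho_{\tau(x)}}{G(1)} .
\end{equation}
Given $\bS_0$ and $(\bY_j,\bD_j)_{j<k}$, the pair $(\bY_k,\bD_k)$ equals $(g,t)$ with probability
\begin{equation}\label{eq:kernel}
\frac{1-\rho_{\tau(g)}}{1-\rho_{\tau_{k-1}}}\,L^{(t)}(g)\qquad(\tau(g)\ne\tau_{k-1}).
\end{equation}
\end{Lemma}
\begin{proof}
Given the past and $X_n=x$, the time $n$ is a cut time with probability $\sum_{j\ne\tau(x)}(\alpha_j-u_j(1))$. This equals $1/G(1)$ if $x=o$, and $\alpha_i(1-\xi_i)/\xi_i$ if $\tau(x)=i$. Since
$$
\frac1{G(1)}=\frac{\alpha_i}{\xi_i}-\alpha_i\varphi_i(\xi_i)=\frac{\alpha_i}{\xi_iG_i(\xi_i)},
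$$
it equals $(1-\rho_{\tau(x)})/G(1)$ in both cases.

The word length increases strictly along cut times. So a cut time with $k$ letters is unique, and it exists with probability $\sum_{\|x\|=k}L(x)(1-\rho_{\tau(x)})$. This sum is $1$ by induction on $k$, because $\sum_{j\ne i}\Lambda_j(1)(1-\rho_j)=1-\rho_i$ for $0\le i\le r$. Formula \eqref{eq:cut} follows.

Finally, $\bS_0,\dots,\bS_k$ are the times of the last visits to the prefixes of $\bW_k$. Hence
$$
\Prob\bigl[\bS_0=t_0,\ (\bY_j,\bD_j)=(x_j,t_j)\text{ for }j\le k\bigr]=\frac{\pi_{t_0}(o)}{G(1)}\,(1-\rho_{\tau(x)})\prod_{j=1}^kL^{(t_j)}(x_j),
$$
which gives \eqref{eq:kernel}.
\end{proof}

Summing \eqref{eq:cut} over $n$ and $x$, we find
\begin{equation}\label{eq:sphere}
\sum_{\|x\|=k}G(o,x|1)\le C\qquad\text{for all }k .
\end{equation}
The types $(\tau_k)_{k\ge1}$ form an irreducible chain on $\calI$ with transition probabilities $\rho_j/(1-\rho_i)$, $j\ne i$, and invariant law $\nu(i)=\rho_i(1-\rho_i)/(\ell_0G(1))$. Therefore $(\bY_k,\bD_k)$ is an irreducible positive recurrent chain on its support. In equilibrium, $\bY_k$ has law $\omega/\ell_0$, and given $\bY_k=g$ the variable $\bD_k$ is distributed as $D(g)$. By \eqref{eq:D} and the ergodic theorem, $\bS_k/k\to1/\ell_0$. Thus $\bk(n)=\max\{k:\bS_k\le n\}$ satisfies $\bk(n)/n\to\ell_0$ almost surely.

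For $f\in\calL^1$ put $e_0=0$ and $e_i=\Lambda_i(1)^{-1}\sum_{g\in V_i^\times}L(g)\bigl(f(g)-\bar f\,\E D(g)\bigr)$. For $f\in\calL^2$ put
\begin{equation}\label{eq:sigma}
\sigma_f^2=\sum_g\omega(g)\,\E\bigl[(f(g)-\bar fD(g))^2\bigr]-2\ell_0\sum_{i\in\calI}\nu(i)\rho_ie_i^2 .
\end{equation}

\begin{Prop}\label{prop:additive}
\begin{enumerate}
\item If $f\in\calL^1$, then $f(X_n)/n\to\bar f$ almost surely.
\item If $p\ge2$ and $f\in\calL^p$, then $\E|f(X_n)-n\bar f|^p\le C_p\|f\|_p^p\,n^{p/2}$.
\item If $f\in\calL^2$, then $\sigma_f^2\ge\bar f^{\,2}v$. The sequence $(f(X_n)-n\bar f)/\sqrt n$ converges to $N(0,\sigma_f^2)$ in law, together with its first two moments. Moreover, almost surely,
$$
\limsup_{n\to\infty}\frac{\pm(f(X_n)-n\bar f)}{\sqrt{2n\log\log n}}=\sigma_f .
$$
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{eq:D} we have $\sum_j\rho_j(1-\rho_j)e_j=0$. Given the past of the chain and $\tau_{k-1}=i$, the variable $f(\bY_k)-\bar f\bD_k-\rho_{\tau_k}e_{\tau_k}$ therefore has mean
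$$
\sum_{j\ne i}\frac{\rho_j(1-\rho_j)e_j}{1-\rho_i}=-\rho_ie_i .
$$
Thus $\Delta_k=f(\bY_k)-\bar f\bD_k-\rho_{\tau_k}e_{\tau_k}+\rho_{\tau_{k-1}}e_{\tau_{k-1}}$ are the increments of a martingale $(\bM_k)$ with $\bM_0=0$, and
\begin{equation}\label{eq:mart}
f(\bW_k)-\bar f\bS_k=\bM_k+\rho_{\tau_k}e_{\tau_k}-\bar f\bS_0 .
\end{equation}
Here $|\bar f|,|e_i|\le C\|f\|_1$ and $\E|\Delta_k|^p\le C_p\|f\|_p^p$. The variable $\bS_0$ has generating function $G(z)/G(1)$, so all its moments are finite.

We begin with (2). At most one $k$ satisfies $\bS_k=n$, and it is at most $n$. Hence \eqref{eq:cut} gives
$$
\E|f(X_n)-n\bar f|^p\le C\,\E\max_{k\le n}|f(\bW_k)-\bar f\bS_k|^p .
$$
Now use \eqref{eq:mart} and Burkholder's inequality in the form $\E\max_{k\le n}|\bM_k|^p\le C_pn^{p/2}\sup_k\E|\Delta_k|^p$.

Next let $p\in\{1,2\}$ and $f\in\calL^p$, and consider
$$
\Xi_k=\max_{\bS_k\le n<\bS_{k+1}}|f(X_n)-f(\bW_k)| .
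$$
If $\Xi_k>t>0$, then the walk visits a word $xy$ with $\|x\|=k$ and $|f(y)|>t$, and later a word with $k+1$ letters. In between it has to erase the last $\|y\|-1$ letters of $y$. By \eqref{eq:F}, the probability of ever erasing the last letter of a given word is at most $\xi_*:=\max_i\xi_i<1$. With \eqref{eq:L} and \eqref{eq:sphere} we get
$$
\Prob[\Xi_k>t]\le C\sum_{y:\,|f(y)|>t}L(y)\,\xi_*^{\|y\|}.
$$
By \eqref{eq:cut} and \eqref{eq:kernel}, $\sum_{\|y\|=j}L(y)|f(y)|^p\le C\,\E|f(\bW_j)|^p\le Cj^p\|f\|_p^p$. It follows that $\sum_k\Prob[\Xi_k>\eps k^{1/p}]<\infty$ for each $\eps>0$. Also $\bD_k=O(\log k)$ almost surely, by \eqref{eq:D} and the Borel--Cantelli lemma. Consequently
\begin{equation}\label{eq:approx}
f(X_n)-n\bar f=\bM_{\bk(n)}+o(n^{1/p})\quad\text{almost surely}.
\end{equation}
Since $\bM_k/k\to0$ by the ergodic theorem, this proves (1).

For (3), expanding the square shows that $\E\Delta_k^2=\sigma_f^2/\ell_0$ in equilibrium. Conditioning on $(\tau_{k-1},\bY_k)$ gives $\sigma_f^2\ge\bar f^{\,2}v$. Split $(\bM_k)$ into cycles at the indices with $\tau_k=1$. The cycles are i.i.d.\ with mean length $1/\nu(1)$. By optional stopping, the increment over a cycle is centred with variance $\sigma_f^2/(\ell_0\nu(1))$. By Doob's inequality the oscillation within a cycle is square integrable, so in the $j$-th cycle it is almost surely $o(\sqrt j)$. The number of cycles completed at index $\bk(n)$ is asymptotic to $\nu(1)\ell_0n$, and it runs through all large integers. Anscombe's theorem, the Hartman--Wintner theorem and \eqref{eq:approx} now give the two limit laws.

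Finally, write $f$ as a bounded function plus a function of small $\calL^2$-norm. Apply (2) to the first with $p=4$ and to the second with $p=2$. This shows that $(f(X_n)-n\bar f)^2/n$ is uniformly integrable, so the moments converge.
\end{proof}

Moments can be computed much more precisely. For $f\in\calL^1$ define
\begin{equation}\label{eq:Phi}
\Phi_f(z)=\sum_{m\ge0}\Phi_{f,m}z^m=\sum_{i\in\calI}\frac{(1-\rho_i(z))^2}{G(z)}\sum_{g\in V_i^\times}f(g)L(g|z).
\end{equation}
The coefficients of this series are absolutely summable, and $\Phi_f(1)=\bar f$.

\begin{Lemma}\label{lem:moments}
\begin{enumerate}
\item If $f\in\calL^1$, then $\sum_n\E f(X_n)z^n=\Phi_f(z)/(1-z)^2$. Hence
$$
\E f(X_n)=\sum_m\Phi_{f,m}(n+1-m)_+=n\bar f+o(n).
$$
\item If $f_1,\dots,f_k\in\bigcap_{p<\infty}\calL^p$, then $\E[f_1(X_n)\cdots f_k(X_n)]$ is a polynomial in $n$ up to an error $O(\theta^n)$ with $\theta<1$.
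\end{enumerate}
\end{Lemma}
\begin{proof}
For small $|z|$ and $|s_1|,\dots,|s_k|\le1$, apply \eqref{eq:words} to $w(g)=L(g|z)\prod_a(1+s_af_a(g))$. Multiply by $G(z)$ and extract the coefficient of $s_1\cdots s_k$. The left side becomes
$$
\sum_xG(o,x|z)\prod_af_a(x)=\sum_n\E\Bigl[\prod_af_a(X_n)\Bigr]z^n .
$$
At $s=0$ we have $1/(1+w_i)=1-\rho_i(z)$, and by \eqref{eq:rho} the right side of \eqref{eq:words} equals $1/((1-z)G(z))$. For $k=1$, one differentiation gives (1).

For general $k$ we obtain $G(z)$ times a polynomial in $1/((1-z)G(z))$, in the $\rho_i(z)$, and in series $\sum_{g\in V_i^\times}f(g)L(g|z)$, where $f(g)$ is a product of some of the $f_a(g)$. These series converge absolutely at $\sqrt{z_0}$, by the Cauchy--Schwarz inequality and the bound $L(g|\sqrt{z_0})^2\le L(g)L(g|z_0)$. So the generating function is meromorphic in $|z|<\sqrt{z_0}$ and has no pole other than $z=1$. This proves (2).
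\end{proof}

\subsection{Almost Sure Convergence and Fluctuations}
As in \cite{gilch11}, we use the additive function $l(x)=-\log L(x)$. It is bounded below on letters, because $L(g)\le\Lambda_{\tau(g)}(1)$. Hence
\begin{equation}\label{eq:h}
h:=\bar l=-\frac1{G(1)}\sum_{i\in\calI}(1-\rho_i)^2\sum_{g\in V_i^\times}L(g)\log L(g)
\end{equation}
is well defined, possibly $+\infty$. By \eqref{eq:L},
\begin{equation}\label{eq:split}
-\log\pi_n(X_n)=l(X_n)-\log G(1)+J_n,\qquad J_n:=\log\frac{G(o,X_n|1)}{\pi_n(X_n)}\ge0 .
\end{equation}

\begin{Lemma}\label{lem:tail}
For all $n\ge1$ and $t\ge0$ we have $\Prob[J_n>\frac12\log n+t]\le Ce^{-2t/3}$. In particular, $\E J_n^2=O(\log^2n)$, and almost surely $J_n\le\frac52\log n$ for all large $n$.
\end{Lemma}
\begin{proof}
Let $u=e^{t/3}$, and let $A$ be the set of words $x$ with $\bigl|\|x\|-\ell_0n\bigr|\le u\sqrt n$. Proposition \ref{prop:additive}(2), applied to the function equal to $1$ on all letters, gives $\Prob[X_n\notin A]\le Cu^{-2}$. On the event in question, $\pi_n(X_n)<e^{-t}n^{-1/2}G(o,X_n|1)$. By \eqref{eq:sphere}, its probability is at most
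$$
Cu^{-2}+e^{-t}n^{-1/2}\sum_{x\in A}G(o,x|1)\le Cu^{-2}+Cue^{-t}.
$$
This is the claimed bound. For the last assertion take $t=2\log n$ and apply the Borel--Cantelli lemma.
\end{proof}

We now express integrability of $l$ through the factors. Let $H_i(m)\in[0,\infty]$ be the entropy of $p_i^{(m)}(o_i,\cdot)$. For $p\in\N_0$ consider the condition
\begin{equation}\tag{$E_p$}
\sum_{m\ge1}m^p\,\xi_i^m\,H_i(m)<\infty\qquad\text{for all }i\in\calI .
\end{equation}
Since $\xi_i<1$, it allows even some exponential growth of $H_i(m)$.

\begin{Lemma}\label{lem:criterion}
Condition $(E_p)$ holds if and only if $\sum_g\omega(g)\,|l(g)|\,\E[D(g)^p]<\infty$.
\end{Lemma}
\begin{proof}
Fix $i$. Let $\eta$ be the position of the chain $P_i$, started at $o_i$, at an independent time $N$ with $\Prob[N=m]=(1-\xi_i)\xi_i^m$. By \eqref{eq:L}, the law $\gamma$ of $\eta$ satisfies $\gamma(g)=(1-\rho_i)L(g)$ on $V_i^\times$. Thus $|l(g)|$ and $-\log\gamma(g)$ differ by a bounded amount.

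Let $T$ be the sum of $N$ further independent variables with generating function $\xi_i(z)/\xi_i$. These are at least $1$ and have all moments. Hence $N^p\le\E[T^p\mid N,\eta]\le CN^p$, and $\E T^p<\infty$. Moreover,
$$
\E[z^T;\,\eta=g]=(1-\xi_i)\,G_i(\xi_i(z))\,L(g|z).
$$
Given $\eta=g\in V_i^\times$, the variable $T$ is therefore distributed as $D(g)$ plus an independent non-negative variable, whose law has all moments and does not depend on $g$. As $D(g)\ge1$, we get $\E[D(g)^p]\le\E[T^p\mid\eta=g]\le C\,\E[D(g)^p]$.

So the sum in the lemma, restricted to $V_i^\times$, is finite if and only if $\E[-T^p\log\gamma(\eta)]<\infty$, that is, if and only if $\E[-N^p\log\gamma(\eta)]<\infty$. It remains to note that
$$
H_i(m)\le\E[-\log\gamma(\eta)\mid N=m]\le H_i(m)-\log\bigl((1-\xi_i)\xi_i^m\bigr).
$$
The first bound is Gibbs' inequality. The second follows from $\gamma\ge(1-\xi_i)\xi_i^mp_i^{(m)}(o_i,\cdot)$.
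\end{proof}

We arrive at the first main result.

\begin{Th}\label{thm:smb}
For every transient random walk on $V$ as in Section \ref{sec:prelim}, the constant $h$ of \eqref{eq:h} lies in $(0,\infty]$, and
$$
\lim_{n\to\infty}\frac{H(X_n)}n=h=\lim_{n\to\infty}-\frac1n\log\pi_n(X_n)\quad\text{almost surely}.
$$
We have $h<\infty$ if and only if $(E_0)$ holds. In that case the second limit also holds in $L_1$.
\end{Th}
\begin{proof}
The criterion for $h<\infty$ is Lemma \ref{lem:criterion} with $p=0$.

Suppose that $h<\infty$. Almost sure convergence follows from \eqref{eq:split}, Proposition \ref{prop:additive}(1) and Lemma \ref{lem:tail}. The expectations converge by Lemmas \ref{lem:moments}(1) and \ref{lem:tail}. Since the variables are non-negative, Scheff\'e's lemma gives convergence in $L_1$.

For positivity we argue as in \cite[Theorem 3.8]{gilch11}. The chain $(\bY_k)$ has transition probabilities $q(g,g')=L(g')(1-\rho_{\tau(g')})/(1-\rho_{\tau(g)})>0$ for $\tau(g')\ne\tau(g)$. In equilibrium, $\E[-\log q(\bY_1,\bY_2)]=h/\ell_0$. This is positive unless each letter has only one successor. That would force $r=2=|V_1|=|V_2|$, an instance of \eqref{eq:star}.

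Now suppose that $h=\infty$. Apply Proposition \ref{prop:additive}(1) to $g\mapsto\min\{l(g),a\}$ and let $a\to\infty$. This gives $l(X_n)/n\to\infty$ almost surely. The claims follow from $J_n\ge0$ and Fatou's lemma.
\end{proof}

\begin{Th}\label{thm:clt}
Assume $l\in\calL^2$, and let $\sigma^2=\sigma_l^2\ge h^2v$ be given by \eqref{eq:sigma}. Then
$$
\frac{-\log\pi_n(X_n)-hn}{\sqrt n}\to N(0,\sigma^2)\ \text{ in law},\qquad\frac{\Var(\log\pi_n(X_n))}n\to\sigma^2,
$$
and almost surely
$$
\limsup_{n\to\infty}\frac{\pm(-\log\pi_n(X_n)-hn)}{\sqrt{2n\log\log n}}=\sigma .
$$
\end{Th}
\begin{proof}
By Lemma \ref{lem:tail}, $J_n/\sqrt n\to0$ almost surely and in $L_2$. Combine \eqref{eq:split} with Proposition \ref{prop:additive}(3).
\end{proof}

\section{An Expansion via Local Limit Estimates}\label{sec:expansion}

The aim of this section is to determine $J_n$ precisely. No integrability of $l$ is needed before Theorem \ref{thm:expansion}. For $x=x_1\dots x_k$, let $T(x)$ be a random variable with
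$$
\Prob[T(x)=n]=\pi_n(x)/G(o,x|1).
$$
On $[X_n=x]$ this probability equals $e^{-J_n}$. By \eqref{eq:L}, $T(x)$ is distributed as a sum of independent copies of $\bS_0,D(x_1),\dots,D(x_k)$.

The \textit{span} of an integer random variable is the greatest common divisor of the differences of its possible values; a constant has span $0$. The span of an independent sum is the greatest common divisor of the spans of the summands. Let $d$ be the greatest common divisor of the spans of all $T(x)$, that is,
$$
d=\gcd\{n-m:\ \pi_n(x)\pi_m(x)>0\text{ for some }x\in V\}.
$$
For an irreducible walk, $d$ is the period. Call a factor \textit{graded} if any two paths from its root with the same endpoint have the same length. A factor containing a closed path is not graded.

\begin{Lemma}\label{lem:span}
The number $d$ is the greatest common divisor of the spans of the $D(g)$, $g\in V_*^\times$. The following are equivalent: $d=0$; $v=0$; all factors are graded. In that case $J_n=0$ for all $n$.
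\end{Lemma}
\begin{proof}
Let $d'$ be the divisor in the statement. To get $d=d'$ it suffices to show that each possible value of $\bS_0$ is a multiple of $d'$. Such a value is a sum of lengths of first return loops at $o$. Consider such a loop with first step in $V_j$, and a letter $g$ of another type. A shifted copy of the loop can be appended to any path counted by $L(g|z)$. So its length is a multiple of the span of $D(g)$, and $d=d'$.

In particular, $d=0$ if and only if $v=0$. If all factors are graded, the additive extension of the distance from the root increases by one in every step, so $d=0$. The converse holds because paths in $V_i$ are paths in $V$. Finally, if $d=0$, then every $T(x)$ is constant and $J_n=0$.
\end{proof}

Let $\kappa_j(g)$ and $\kappa_j^o$ be the $j$-th cumulants of $D(g)$ and $\bS_0$. We have $|\kappa_j(g)|\le C_j\E[D(g)^j]$. By \eqref{eq:D} and Jensen's inequality, the functions $g\mapsto\E[D(g)^j]$ and $\kappa_j$ lie in $\calL^p$ for every $p<\infty$. Note that $\bar\kappa_1=1$ and $\bar\kappa_2=v$. The $j$-th cumulant of $T(x)$ is $\kappa_j^o+\kappa_j(x)$, and we put
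$$
Z_{n,j}=\frac{\kappa_j^o+\kappa_j(X_n)-n\bar\kappa_j}{\sqrt n}.
$$
By Proposition \ref{prop:additive}(2), each moment of $Z_{n,j}$ is bounded in $n$. For $f=\kappa_1$ all $e_i$ vanish and $\sigma_f^2=v$. Hence
\begin{equation}\label{eq:Z1}
Z_{n,1}\to N(0,v)\ \text{ in law},\qquad\E Z_{n,1}^2\to v .
\end{equation}
A polynomial has \textit{parity} $j$ if the total degree of each of its monomials is congruent to $j$ modulo $2$.

\begin{Prop}\label{prop:local}
Let $d\ge1$ and $M\in\N$, and write $Z_n=(Z_{n,1},\dots,Z_{n,M+2})$. There are real polynomials $R_1,\dots,R_M$, where $R_j$ has parity $j$, and events $\Omega_n$ with $\Prob[\Omega_n^c]=O(n^{-M/6})$, such that uniformly on $\Omega_n$
\begin{equation}\label{eq:local}
J_n=\frac12\log\frac{2\pi vn}{d^2}+\frac{Z_{n,1}^2}{2v}+\sum_{j=1}^Mn^{-j/2}R_j(Z_n)+O(n^{-M/4}).
\end{equation}
\end{Prop}
\begin{proof}
Put $\eps=n^{-1/2}$ and $\beta(g)=\E[D(g)^{M+3}]$. Below, $B$ stands for finitely many exponents which depend only on $M$. We fix $\delta\in(0,1/6)$ so small that $B\delta\le1/2$ for all of them. By Lemma \ref{lem:span}, there is a finite set $A$ of letters such that the spans of the $D(g)$, $g\in A$, have greatest common divisor $d$. Let $\Omega_n$ be the event that
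\begin{enumerate}
\item[(a)] $|Z_{n,j}|\le n^\delta$ for $j\le M+2$;
\item[(b)] $\beta(X_n)\le2\bar\beta n$;
\item[(c)] each $g\in A$ occurs at least $\omega(g)n/2$ times in $X_n$;
\item[(d)] $J_n\le(\frac12+\frac M4)\log n$.
\end{enumerate}
By Proposition \ref{prop:additive}(2) with large $p$, the probability that one of (a)--(c) fails decays faster than every power of $n$. By Lemma \ref{lem:tail}, (d) fails with probability $O(n^{-M/6})$. From now on let $n$ be large, and let $x$ and $Z=(Z_1,\dots,Z_{M+2})$ be values of $X_n$ and $Z_n$ on $\Omega_n$.

\textit{Step 1: Fourier inversion.} Let $\phi$ and $\phi_g$ be the characteristic functions of $T(x)$ and $D(g)$. Since $\pi_n(x)>0$, the variable $T(x)$ takes its values in $n+d\Z$. Thus
\begin{equation}\label{eq:fourier}
e^{-J_n}=\frac{d\eps}{2\pi}\int_{|s|\le\pi/(d\eps)}\phi(\eps s)\,e^{-\ii s/\eps}\,ds .
\end{equation}
The product $\prod_{g\in A}\phi_g$ is the characteristic function of a law with span $d$ and finite positive variance. So its modulus is at most $e^{-ct^2}$ for $|t|\le\pi/d$. By (c), $|\phi(\eps s)|\le e^{-cs^2}$ on the domain of integration. The range $|s|>n^\delta$ therefore contributes less than any power of $\eps$.

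\textit{Step 2: the range $|s|\le n^\delta$.} By (b), each letter $g$ of $x$ satisfies $\E D(g)\le\beta(g)^{1/(M+3)}\le Cn^{1/3}$. As $\delta<1/6$, it follows that $|\phi_g(t)-1|\le1/2$ for $|t|\le\eps n^\delta$. The derivative of order $M+3$ of $\log\phi_g$ is a linear combination of products of quotients $\phi_g^{(a)}/\phi_g$, whose orders $a$ add up to $M+3$. By Lyapunov's inequality, it is bounded by $C\beta(g)$ on this interval. The same reasoning applies to $\bS_0$. We add up the Taylor expansions and use (b) again. The $j$-th cumulant of $T(x)$ is $\eps^{-2}\bar\kappa_j+\eps^{-1}Z_j$, so we get
$$
\phi(\eps s)e^{-\ii s/\eps}=\exp\Bigl(\ii sZ_1-\frac{vs^2}2+\Theta+O\bigl(\eps^{M+1}|s|^{M+3}\bigr)\Bigr),
$$
where
$$
\Theta=\sum_{j=2}^{M+2}\eps^{j-1}Z_j\frac{(\ii s)^j}{j!}+\sum_{j=3}^{M+2}\eps^{j-2}\bar\kappa_j\frac{(\ii s)^j}{j!}.
$$
This is a real polynomial in $(\eps,Z,\ii s)$. It is divisible by $\eps$, and all its monomials have even total degree. By (a), $\Theta=O(\eps n^{B\delta})$. Expanding $e^\Theta$ gives
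$$
\phi(\eps s)e^{-\ii s/\eps}=e^{\ii sZ_1-vs^2/2}\Bigl(1+\sum_{j=1}^M\eps^jA_j(Z,\ii s)+O(\eps^{M+1}n^{B\delta})\Bigr)
$$
with real polynomials $A_j$ of parity $j$, which depend neither on $n$ nor on $x$.

We insert this into \eqref{eq:fourier} and extend the integral of the main terms to $\R$, at a cost smaller than any power of $\eps$. Now
$$
\frac1{2\pi}\int_\R(\ii s)^ae^{\ii sZ_1-vs^2/2}\,ds=\frac{\partial^a}{\partial Z_1^a}\,\frac{e^{-Z_1^2/(2v)}}{\sqrt{2\pi v}}
$$
is the Gaussian density times a real polynomial of parity $a$. Hence there are real polynomials $Q_j$ of parity $j$ with
\begin{equation}\label{eq:edgeworth}
\frac{\sqrt{2\pi v}}{d\eps}\,e^{-J_n}=e^{-Z_1^2/(2v)}\Bigl(1+\sum_{j=1}^M\eps^jQ_j(Z)\Bigr)+O(\eps^M).
\end{equation}

\textit{Step 3: logarithms.} By (d), the left side of \eqref{eq:edgeworth} is at least $c\,\eps^{M/2}$. So the additive error may be replaced by a factor $1+O(\eps^{M/2})$. By (a), the sum over $j$ is $O(\eps n^{B\delta})$. Therefore
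$$
-\log\Bigl(1+\sum_{j=1}^M\eps^jQ_j(Z)\Bigr)=\sum_{j=1}^M\eps^jR_j(Z)+O(\eps^{M+1}n^{B\delta})
$$
for certain polynomials $R_j$. They have parity $j$, because the left side is invariant under $(\eps,Z)\mapsto(-\eps,-Z)$. Taking logarithms in \eqref{eq:edgeworth} yields \eqref{eq:local}.
\end{proof}

\begin{Cor}\label{cor:J}
Let $d\ge1$. Then $2J_n-\log(2\pi vn/d^2)$ converges in law to the square of a standard normal variable. Moreover, there are $c_1,c_2,\ldots\in\R$ such that for every $K\in\N_0$
$$
\E J_n=\frac12\log\frac{2\pi e\,vn}{d^2}+\sum_{j=1}^K\frac{c_j}{n^j}+O(n^{-K-1}).
$$
\end{Cor}
\begin{proof}
The first claim follows from \eqref{eq:local} and \eqref{eq:Z1}. For the second, take $M>12(K+1)$. By Lemma \ref{lem:tail} and the moment bounds for $Z_n$, both $J_n$ and the explicit terms in \eqref{eq:local} have $L_2$-norm $O(\log n)$. By the Cauchy--Schwarz inequality, their integrals over $\Omega_n^c$ are $O(n^{-M/12}\log n)$. Thus
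$$
\E J_n=\frac12\log\frac{2\pi vn}{d^2}+\frac{\E Z_{n,1}^2}{2v}+\sum_{j=1}^Mn^{-j/2}\,\E R_j(Z_n)+O(n^{-K-1}).
$$
Consider a monomial of $R_j$ of degree $a$. By Lemma \ref{lem:moments}(2), its contribution is $n^{-(j+a)/2}$ times a polynomial in $n$, up to an exponentially small error. As $j+a$ is even, only integer powers of $n$ occur. The contribution is also $O(n^{-j/2})$, so only negative powers occur. In the same way, $\E Z_{n,1}^2/(2v)$ is a polynomial in $1/n$ up to an exponentially small error, and its constant term is $1/2$ by \eqref{eq:Z1}. This gives the expansion. Its coefficients do not depend on $K$, by uniqueness of asymptotic expansions.
\end{proof}

We can now prove the second main result. Recall $v$, $\Phi_l$ and $h$ from \eqref{eq:omega}, \eqref{eq:Phi} and \eqref{eq:h}.

\begin{Th}\label{thm:expansion}
Let $K\in\N_0$ and assume $(E_{K+1})$. Put $b=h-\Phi_l'(1)-\log G(1)$.
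\begin{enumerate}
\item If some factor is not graded, then
$$
H(X_n)=hn+\frac12\log n+\Bigl(b+\frac12\log\frac{2\pi e\,v}{d^2}\Bigr)+\sum_{j=1}^K\frac{c_j}{n^j}+o(n^{-K}),
$$
with the constants $c_j$ of Corollary \ref{cor:J}.
\item If all factors are graded, then $H(X_n)=hn+b+o(n^{-K})$.
\end{enumerate}
For $K=0$ the hypothesis is necessary. More precisely, suppose that $h<\infty$ and that $(E_1)$ fails. Then $H(X_n)-hn-\frac12\log n\to-\infty$ in the first case, and $H(X_n)-hn\to-\infty$ in the second.
\end{Th}
\begin{proof}
By \eqref{eq:split}, $H(X_n)=\E l(X_n)-\log G(1)+\E J_n$. The last term is described by Corollary \ref{cor:J} and Lemma \ref{lem:span}, so it remains to study $\E l(X_n)$.

Put $a_{i,m}=\sum_{g\in V_i^\times}l(g)L^{(m)}(g)$ and $B_i(z)=(1-\rho_i(z))^2/G(z)$, so that $\Phi_l(z)=\sum_iB_i(z)\sum_ma_{i,m}z^m$. Under $(E_{K+1})$, Lemma \ref{lem:criterion} gives $\sum_mm^{K+1}|a_{i,m}|<\infty$. The coefficients of $B_i$ decay exponentially, and hence $\sum_mm^{K+1}|\Phi_{l,m}|<\infty$. By Lemma \ref{lem:moments}(1),
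$$
\E l(X_n)=(n+1)h-\Phi_l'(1)+\sum_{m>n+1}(m-n-1)\Phi_{l,m}.
$$
The last sum has modulus at most $n^{-K}\sum_{m>n}m^{K+1}|\Phi_{l,m}|=o(n^{-K})$. This proves (1) and (2).

Now assume only $h<\infty$, so that $\sum_m|a_{i,m}|<\infty$. The coefficient of $z^k$ in $B_i(z)/(1-z)^2$ is $B_i(1)k_++O(1)$, uniformly in $k\in\Z$. Therefore
\begin{align*}
\E l(X_n)&=\sum_iB_i(1)\sum_ma_{i,m}(n-m)_++O(1)\\
&=hn-\sum_g\omega(g)\,l(g)\,\E\min\{D(g),n\}+O(1).
\end{align*}
The letters with $l(g)<0$ contribute a bounded amount, by \eqref{eq:D} and since $l$ is bounded below. If $(E_1)$ fails, the sum over the other letters tends to $+\infty$, by Lemma \ref{lem:criterion} and monotone convergence.
\end{proof}

\section{Bounded Degrees and Free Products of Groups}\label{sec:groups}

In the usual applications our hypotheses can be read off from single steps. For $k\in\{1,2\}$ put
$$
s_k=\max_{i\in\calI}\ \sup_{x\in V_i}\ \sum_{y\in V_i}p_i(x,y)\,|\log p_i(x,y)|^k .
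$$

\begin{Cor}\label{cor:bounded}
If $s_1<\infty$, then $h<\infty$ and Theorem \ref{thm:expansion} applies for every $K$. If in addition some factor is not graded, then
\begin{equation}\label{eq:increment}
H(X_{n+1})-H(X_n)=h+\frac1{2n}+O(n^{-2}).
\end{equation}
If $s_2<\infty$, then Theorem \ref{thm:clt} applies, and $\sigma>0$ as soon as some factor is not graded.
\end{Cor}
\begin{proof}
The entropy of a position is at most that of the path leading to it. So $H_i(m)\le s_1m$, and every $(E_p)$ holds. The expansion with $K=2$ gives \eqref{eq:increment}.

For the last claim we use the notation from the proof of Lemma \ref{lem:criterion}. The number $\gamma(\eta)$ is at least $(1-\xi_i)\xi_i^N$ times the product of the $N$ transition probabilities along the path to $\eta$. By Minkowski's inequality, $\E[\log^2\gamma(\eta)\mid N]\le C(1+N)^2$. Hence $l\in\calL^2$. If some factor is not graded, then $\sigma^2\ge h^2v>0$ by Lemma \ref{lem:span}.
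\end{proof}

\textit{Remarks:}
\begin{enumerate}
\item Uniform irreducibility in \cite{gilch11} means that there are $\eps_0>0$ and $k_0$ such that $p_i(x,y)>0$ implies $p_i^{(k)}(x,y)\ge\eps_0$ for some $k\le k_0$. Then each vertex has at most $k_0/\eps_0$ successors. Any bound on the number of successors gives $s_1,s_2<\infty$. So the corollary covers all walks in \cite[Theorem 3.7]{gilch11}, and all walks in the central limit theorem for the entropy in \cite{gilch25}.
\item Let the $V_i$ be countable groups and $p_i(x,y)=\mu_i(x^{-1}y)$, where the support of $\mu_i$ generates $V_i$ as a semigroup. No factor is graded, and $s_1<\infty$ is equivalent to $H(X_1)<\infty$. Thus, except on $(\Z/2)*(\Z/2)$, finite entropy alone implies \eqref{eq:main} to all orders. On groups the increments $H(X_{n+1})-H(X_n)$ are known to decrease to $h$ (see \cite{kv}), and \eqref{eq:increment} gives the exact rate.
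\end{enumerate}

\section{Examples}\label{sec:examples}

\subsection{The Homogeneous Tree}
This example provides an independent check of the constant term. Let $r=q+1\ge3$, $V_i=\Z/2$ and $\alpha_i=1/r$. For each letter, $L(g|z)$ equals the solution $\xi(z)$ of $(q+1)\xi=z(1+q\xi^2)$ with $\xi(0)=0$, and $\xi(1)=1/q$. One finds
$$
G(1)=\frac q{q-1},\quad\ell_0=\frac{q-1}{q+1},\quad h=\ell_0\log q,\quad v=\frac{4q}{(q-1)^2},\quad d=2,
$$
and $\Phi_l(z)=(q+1)\log q\cdot\xi(z)(1-z\xi(z))/(1+\xi(z))^2$. Theorem \ref{thm:expansion} gives
$$
H(X_n)=\frac{q-1}{q+1}\,n\log q+\frac12\log\frac{2\pi e\,n}q+\frac{2q\log q}{q^2-1}+O(1/n).
$$
On the other hand, $X_n$ is uniformly distributed on its sphere, so that
$$
H(X_n)=H(\|X_n\|)+\E\|X_n\|\log q+\log\frac{q+1}q+o(1).
$$
Here $\E\|X_n\|=\ell_0n+(1-\ell_0)G(1)+o(1)$. The Gaussian approximation with variance $(1-\ell_0^2)n$ and span $2$ gives the value $\frac12\log(2\pi e\,qn/(q+1)^2)$ for $H(\|X_n\|)$. This leads to the same constant.

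\subsection{A Rapidly Branching Factor}
Let $r=2$, $\alpha_1=\alpha_2=1/2$ and $V_2=\Z/2$. Let $V_1$ be a rooted tree in which each vertex of height $m-1$ has $k_m$ children, and let $P_1$ move to a uniformly chosen child. Then $\varphi_1=0$, so $\xi_2=1/2$ and $\xi_1=2/3$, whatever the $k_m$ are. Choose
$$
k_m=\bigl\lceil\exp\bigl((3/2)^mm^{-a}\bigr)\bigr\rceil .
$$
Then $H_1(m)=\sum_{j\le m}\log k_j$ is of order $(3/2)^mm^{-a}$, and $(E_p)$ holds exactly when $a>p+1$. Every $\pi_n$ has finite support. Nevertheless $h=\infty$ for $a\le1$. For $1<a\le2$ we have $h<\infty$, but $H(X_n)-hn-\frac12\log n\to-\infty$. For $a>2$ this difference has a finite limit. So all three regimes occur already among locally finite graphs.

\end{document}
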